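\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\de}{\mathrm d}
\newcommand{\ini}{^{\mathrm{in}}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\step}[2]{\medskip\noindent\underline{\em Step #1} #2.\par\smallskip\noindent}
\numberwithin{equation}{section}

\begin{document}
\title[Fast reconnection without forcing]{Fast magnetic reconnection for the unforced MHD equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct smooth solutions of the unforced three-dimensional periodic MHD equations whose magnetic lines change topology in a time logarithmic in the resistivity $\eta$. For an explicit initial datum independent of $\eta$, the homotopy class of the magnetic field changes at time $\frac12|\ln\eta|+O(1)$. In a second example, a weak field of fixed shape has lost all its hyperbolic zeros at time $\frac13|\ln\eta|$. The logarithmic order is optimal among flows whose deformation grows at most exponentially.
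\end{abstract}
\maketitle

\section{Introduction}
We study the incompressible magnetohydrodynamic equations on $\T^3=(\R/2\pi\mathbb Z)^3$,
\begin{equation}\label{mhd}\tag{MHD}
\begin{cases}
\partial_tu+(u\cdot\nabla)u+\nabla P=(b\cdot\nabla)b+\kappa\eta\Delta u,\\
\partial_tb+(u\cdot\nabla)b=(b\cdot\nabla)u+\eta\Delta b,\\
\dive u=\dive b=0,\qquad (u,b)|_{t=0}=(u\ini,b\ini).
\end{cases}
\end{equation}
Here $\eta>0$ is the resistivity and $\kappa\ge0$ is a fixed magnetic Prandtl number. The inviscid case $\kappa=0$ is the main one. When $\eta=0$, the flow of $u$ carries the integral lines of $b$ with it. When $\eta>0$ their topology can change, and a basic question is how soon this can happen as $\eta\to0$.

The first rigorous examples of reconnection are due to Caro, Ciampa and Luc\`a \cite{CCL}, following the work \cite{ELP} on vortex lines. See \cite{LP,CDP} for other settings, and \cite{CH,BCGH} for models with electron inertia. The examples in \cite{CCL} are driven by diffusion. To describe faster ones we use the terminology of Ciampa and Luc\`a \cite{CL}.

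\begin{defn}\label{def:rec}
Two $C^1$ vector fields are \emph{equivalent} if a homeomorphism of $\T^3$ maps the integral lines of one onto those of the other. A family of solutions reconnects at rate $\lambda(\eta)$ if $b(t_1)$ and $b(t_2)$ are not equivalent for some $|t_2-t_1|\le1/\lambda(\eta)$. The reconnection is \emph{accelerated} if $\eta/\lambda(\eta)\to0$, and \emph{fast} if $\eta^a/\lambda(\eta)\to0$ for every $a>0$.
\end{defn}

The main theorem of \cite{CL} gives data for $\kappa=0$ whose magnetic field has a zero for $t\le c_1$ and none at times of order $\eta^{-1/2}|\ln\eta|$. To our knowledge this is the best previous result without forcing. Times of order $|\ln\eta|$ are reached in \cite{CL} for a viscous system with a stochastic force. In both cases the data depend on $\eta$, and the possibility of removing this dependence is raised there. We obtain a logarithmic time with no force and with a fixed datum.

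Some stability has to be required of the property that changes. Indeed, the solution $u=0$, $b=(0,0,1-e^{-\eta t}\cos x_1)$ loses its degenerate zeros instantly. We use hyperbolic zeros, as in \cite{CL}, and the following property, which is open in $C^0$.

\begin{defn}
A vector field without zeros is \emph{trivial} if it is homotopic to a constant through continuous fields without zeros. Otherwise it is \emph{essential}.
\end{defn}

A trivial field is never equivalent to an essential one (Lemma \ref{lem:top}). As in \cite{CL}, we call a conclusion \emph{structurally stable} if, for each $r>5/2$ and each fixed $\eta$, it holds for all divergence-free data in an $H^r(\T^3)$-neighborhood of the given datum. Set
\[
V(x_1,x_2)=(\sin x_1\cos x_2,\,-\cos x_1\sin x_2),\qquad t_\eta=\tfrac12|\ln\eta| .
\]

\begin{thmA}[Fast reconnection from a fixed datum]
Let $\kappa\ge0$, $M>\frac{1+\sqrt\kappa}2$ and
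\[
u\ini=(0,0,M\cos x_1),\qquad b\ini=(V,1).
\]
There are $S,\eta_0>0$ such that, for $0<\eta<\eta_0$, the solution of \eqref{mhd} is global and smooth, and
\begin{itemize}
\item[(i)] $b(t)$ is trivial for $0\le t\le t_\eta-S$;
\item[(ii)] $b(t)$ is essential for $t_\eta+S\le t\le(1+\frac1{240})t_\eta$;
\item[(iii)] every plane $\{x_3=\mathrm{const}\}$ contains a zero of $b(t)$ for some $t$ with $|t-t_\eta|<S$.
\end{itemize}
Conclusions (i)--(iii) are structurally stable. Moreover, there is $c_0=c_0(M,\kappa)>0$ such that the theorem holds, with $S,\eta_0$ depending on the datum, for $u\ini=(0,0,w\ini)$ and $b\ini=(V,h\ini)$ whenever $w\ini,h\ini\in C^\infty(\T^2)$ and $\|w\ini-M\cos x_1\|_\infty+\|h\ini-1\|_\infty<c_0$.
\end{thmA}

Thus the reconnection is fast. Counted from $t=0$ it takes the time $\frac12|\ln\eta|+O(1)$. The transition itself lasts at most $2S$, so the rate in Definition \ref{def:rec} can even be taken independent of $\eta$. The flow is responsible for it: for $M=0$ the field is $(e^{-2\eta t}V,1)$, which is trivial at all times.

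The construction rests on three observations.
\begin{itemize}
\item The vertical components of $u$ and $b$ form an Alfv\'en wave travelling along $V$. It exerts no net horizontal force, so it solves a linear system exactly.
\item At a saddle of $V$ the wave is compressed to the scale $e^{-t}$, which equals the resistive scale $\sqrt\eta$ at time $t_\eta$.
\item There the wave is reflected or absorbed, and $b_3$ jumps by an explicit amount of order one. This reverses the closed magnetic line above the saddle.
\end{itemize}

The second theorem shows that the logarithm is the right order. In it $u$ need not solve any equation. Recall that a non-degenerate zero of a divergence-free field in dimension three is hyperbolic, since two imaginary eigenvalues would force the third to vanish.

\begin{thmB}[Lower bound for the reconnection time]
There is an absolute constant $N$ with the following property. Let $b\ini$ be smooth and divergence-free, with only hyperbolic zeros (possibly none). Then there is $c_*>0$ such that, if $b$ solves the second equation of \eqref{mhd} for a smooth divergence-free $u$ with flow $\Phi_t$, and
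\[
\eta\,T\Big(1+\sup_{t\le T}\|\nabla\Phi_t\|_{C^7}\Big)^N\le c_*,
\]
then for $t\le T$ the zeros of $b(t)$ are hyperbolic and their number is constant. If there are none, the homotopy class of $b(t)$ is constant.
\end{thmB}

In particular, if $\|\nabla\Phi_t\|_{C^7}\le Ce^{Ct}$ uniformly in $\eta$, neither invariant changes before a time $c|\ln\eta|$. This covers all velocity fields bounded in $C^8$, forced or not, and also the flows of Theorem A.

The third theorem reaches the logarithmic time in the topological scenario of \cite{CL}, where all the zeros disappear.

\begin{thmC}[Fast annihilation of hyperbolic zeros]
Let $\kappa=0$. There are a smooth divergence-free field $B\ini$ and constants $c,N_0>0$, all independent of $\eta$, with the following property. Given $S>0$, let $\eta$ be small enough, $0<\delta\le\eta^{N_0}$, and
\[
u\ini=(-V,0),\qquad b\ini=\delta B\ini .
\]
Then the solution of \eqref{mhd} is smooth on $[0,|\ln\eta|]$. The field $b(t)$ has exactly two zeros, both hyperbolic, for $0\le t\le c|\ln\eta|$, and it has no zeros for $\frac13|\ln\eta|\le t\le\frac13|\ln\eta|+S$. The assertions on the zeros are structurally stable.
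\end{thmC}

Several ingredients come from plasma physics. The linear system for shear waves at an X-point, their accumulation on the separatrices and the role of the time $|\ln\eta|$ in their damping are well known; see \cite{BSP,CrL,FC} and the review \cite{MHM}. Boozer \cite{Bo} has argued that exponential stretching leads to logarithmic reconnection times, and the Lagrangian form of the induction equation behind Theorem B appears in \cite{TB}. Our representation of the inner layer is a variant of Kac's solution of the telegraph equation \cite{Kac}. What we add is a rigorous jump law for the wave and the resulting changes of topology for \eqref{mhd}. The questions that remain open are listed in Remark \ref{rem:open}.

\subsection*{Outline of the paper}
Section \ref{sec:pre} contains the topological lemmas and the properties of $V$. In Section \ref{sec:pert} we introduce the exact solutions, the stability estimates and the inner profile. Theorems B and A are proved in Section \ref{sec:fast}, and Theorem C in Section \ref{sec:ann}.

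\section{Preliminaries}\label{sec:pre}
Constants denoted by $C$, or implicit in $\lesssim$ and $O(\cdot)$, never depend on $\eta$ or on time.

\subsection{The cellular field}
The zeros of $V$ are the saddles $\mathcal X=\{0,\pi\}^2$ and the centers $\mathcal O=\{\pm\frac\pi2\}^2$. The function $\psi=\sin x_1\sin x_2$ is a first integral, and
\begin{equation}\label{V}
\begin{gathered}
\Delta V=-2V,\qquad (V\cdot\nabla)V=\tfrac12\nabla(\sin^2x_1+\sin^2x_2),\\
\tfrac12(\nabla V+\nabla V^T)=\cos x_1\cos x_2\operatorname{diag}(1,-1).
\end{gathered}
\end{equation}
Exchanging $x_1$ and $x_2$, or translating by $\pi e_1$ or $\pi e_2$, transforms $V$ into $-V$. Let $\Psi_t$ be the flow of $V$. On the invariant square $(-\pi,\pi)^2$ we use the coordinates $(p,q)=(\tan\frac{x_1}2,\tan\frac{x_2}2)$, in which
\begin{equation}\label{pq}
V=p\,(1-\ell(q))\,\partial_p-q\,(1-\ell(p))\,\partial_q,\qquad \ell(c)=\frac{2c^2}{1+c^2}.
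\end{equation}

\begin{lem}\label{lem:flow}
For $s\ge0$ define $\Xi_s(y,v)=(p,\hat q)$ by requiring that $\Psi_s$ map the point with coordinates $(e^{-s}y,v)$ to the point with coordinates $(p,e^{-s}\hat q)$. Then
\begin{equation}\label{flowb}
|\hat q|\le|v|(1+y^2),\qquad |p-y|\le|y|v^2(1+y^2)^2 .
\end{equation}
As $s\to\infty$, the maps $\Xi_s$ and $\Xi_s^{-1}$ converge in $C^\infty_{\rm loc}(\R^2)$ to the mutually inverse maps determined by
\[
y=p(1+v^2),\qquad \hat q=v(1+p^2).
\]
\end{lem}
\begin{proof}
Write the coordinates of the trajectory at time $\tau\in[0,s]$ as $(e^{\tau-s}\mathsf p,e^{-\tau}\mathsf q)$. Then
\[
\dot{\mathsf p}=-\mathsf p\,\ell(e^{-\tau}\mathsf q),\qquad \dot{\mathsf q}=\mathsf q\,\ell(e^{\tau-s}\mathsf p),\qquad(\mathsf p,\mathsf q)(0)=(y,v).
\]
Since $\int_0^\infty\ell(e^{-\tau}c)\,\de\tau=\ln(1+c^2)$, we get in turn $|\mathsf p|\le|y|$, $|\mathsf q|\le|v|(1+y^2)$ and \eqref{flowb}. On bounded sets, the right-hand sides and all their derivatives in $(\mathsf p,\mathsf q)$ are $O(e^{-2\tau}+e^{2(\tau-s)})$. By Gr\"onwall's inequality, $\Xi_s$ is bounded in $C^\infty_{\rm loc}$. Moreover, $\mathsf q$ varies by $O(e^{-s})$ on $[0,s/2]$, and so does $\mathsf p$ on $[s/2,s]$. Integrating the first equation on the first interval and the second on the second gives the limit. The inverse is covered by the symmetry $\Xi_s(\hat q,p)=(v,y)$.
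\end{proof}

\subsection{A topological invariant}
\begin{lem}\label{lem:top}
A $C^1$ field which is equivalent to a trivial $C^1$ field is trivial.
\end{lem}
\begin{proof}
Let the homeomorphism $\Gamma$ map the lines of the trivial field $b$ onto those of $b'$. No line of $b$ is a point, so $b'$ has no zeros. Lift $\Gamma$ to $\R^3$. For a continuous periodic field $v$ without zeros, put $\Gamma_\sharp v(x)=\Gamma(x+v(x))-\Gamma(x)$. This field is periodic and has no zeros. The operation $\Gamma_\sharp$ respects homotopies and sends the constant $2\pi e_3$ to a constant, so it preserves triviality.

Let $v_\tau(x)$ be the displacement of $x$ under the flow of $b$ in a small time $\tau>0$. It is homotopic to $b$, so $\Gamma_\sharp v_\tau$ is trivial. Now $\Gamma_\sharp v_\tau(x)$ joins the endpoints of a path of small diameter contained in one line of $b'$. A line meets a flow box in at most countably many segments, so the path stays in one of them. Hence $\Gamma_\sharp v_\tau\cdot(b'\circ\Gamma)$ never vanishes if $\tau$ is small. By linear interpolation one of $\pm b'\circ\Gamma$ is trivial, and then so is $b'$.
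\end{proof}

\begin{lem}\label{lem:deg}
Let $b=(aV,h)$ with $a>0$ and $h\in C^1(\T^2)$. Assume $h>0$ on $\mathcal O$ and $h\neq0$ on $\mathcal X$, and let $n$ be the number of saddles at which $h<0$. If $n=0$, then $b$ is trivial. If $n\ge1$, then $b/|b|$ has degree $\pm n$ on every horizontal plane, and $b$ is essential.
\end{lem}
\begin{proof}
If $n=0$, deform $h$ linearly to $1$ and then $a$ to $0$. If $n\ge1$, the preimage of $-e_3$ in a horizontal plane consists of $n$ saddles. They are regular points of the same sign, since $\det\nabla V=-1$ at each of them.
\end{proof}

\section{Exact solutions and perturbative analysis}\label{sec:pert}
\subsection{Alfv\'en waves}
By \eqref{V}, the fields
\[
u=(0,0,w),\qquad b=(e^{-2\eta t}V,h),
\]
with $w,h$ independent of $x_3$, solve \eqref{mhd} provided that
\[
\partial_tw=e^{-2\eta t}V\cdot\nabla h+\kappa\eta\Delta w,\qquad\partial_th=e^{-2\eta t}V\cdot\nabla w+\eta\Delta h .
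\]
For $z=(z^+,z^-)=(w+h,w-h)$ this system reads
\begin{equation}\label{L}
\mathcal Lz:=\partial_tz-e^{-2\eta t}J\,V\cdot\nabla z-\eta D\Delta z=0,\quad
J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad D=\begin{pmatrix}\alpha&-\beta\\-\beta&\alpha\end{pmatrix},
\end{equation}
where $\alpha=\frac{1+\kappa}2$ and $\beta=\frac{1-\kappa}2$. The eigenvalues of $D$ are $1$ and $\kappa$. This linear symmetric system has a global smooth solution for smooth data. For $\eta=0$ the solution is $z_0^\pm(t)=z^{\pm}(0)\circ\Psi_{\pm t}$, and $V\cdot\nabla z_0$ is bounded.

By the last identity in \eqref{V}, the energy estimate for the full tensor $\nabla^kz$, $k\ge1$, gives
\[
\tfrac{\de}{\de t}\|\nabla^kz\|_{L^2}\le k\|\nabla^kz\|_{L^2}+C_k\|z\|_{H^{k-1}} .
\]
The $L^2$ norm does not increase, so by induction
\begin{equation}\label{Hk}
\|z(t)\|_{H^k}+\|z_0(t)\|_{H^k}\le C_ke^{kt}.
\end{equation}

\subsection{Stability estimates}
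Let $\phi\ge0$ be a smooth weight with $\partial_t\phi+|V\cdot\nabla\phi|\le0$. For any smooth $E$ with values in $\R^2$,
\begin{equation}\label{weight}
\frac12\frac{\de}{\de t}\|\phi E\|_{L^2}^2\le(1+\kappa)\eta\int|\nabla\phi|^2|E|^2+\|\phi E\|_{L^2}\|\phi\mathcal LE\|_{L^2}.
\end{equation}
Indeed, the time derivative of the weight absorbs the transport term, and
\[
\int\phi^2E\cdot D\Delta E=-\sum_j\int\partial_j(\phi E)\cdot D\partial_j(\phi E)+\int|\nabla\phi|^2E\cdot DE.
\]

For the nonlinear system we use the classical $H^r$ estimate for the difference of two solutions; see \cite[Theorem 3.1 and Remark 3.2]{CL}.

\begin{lem}\label{lem:stab}
Let $r>5/2$, let $(\bar u,\bar b)$ be a smooth solution of \eqref{mhd} on $[0,T]$, and put $m=1+\sup_t\|(\bar u,\bar b)\|_{H^{r+1}}$. There is $C=C(r)$ such that every divergence-free datum at $H^r$-distance $d_0\le e^{-CmT}$ from $(\bar u,\bar b)(0)$ has a unique solution in $C([0,T];H^r)$. This solution stays within distance $d_0e^{Cmt}$ of $(\bar u,\bar b)(t)$.
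\end{lem}

\subsection{The inner profile}
Near the origin, in the variables $s=t-t_\eta$ and $\xi=x_1/\sqrt\eta$, a wave depending only on $x_1$ is modeled by
\begin{equation}\label{model}
\partial_sZ=J\xi\partial_\xi Z+D\partial_\xi^2Z,\qquad(s,\xi)\in\R^2 .
\end{equation}

\begin{lem}\label{lem:model}
Let $f(\xi)=f_\infty+\int e^{ik\xi}\hat f(k)\,\de k$ be real, with $\int(1+|k|)^j|\hat f|<\infty$ for all $j$. Then \eqref{model} has a real solution such that
\begin{equation}\label{Zb}
|\partial_\xi^jZ|\le C_je^{js}\quad(j\ge0),\qquad|Z(s,\xi)-(f(e^s\xi),0)|\le Ce^{2s},
\end{equation}
\begin{equation}\label{Zlim}
\lim_{s\to+\infty}(Z^+-Z^-)(s,0)=f(0)+\frac{2\,(f_\infty-f(0))}{1+\sqrt\kappa}.
\end{equation}
\end{lem}
\begin{proof}
Consider the Markov process $(K_s,\sigma_s)\in(0,\infty)\times\{\pm1\}$, $s\in\R$, in which $\dot K=\sigma K$ and $\sigma$ changes sign at rate $|\beta|K^2$. Until the first change we set $K_s=e^s$ and $\sigma_s=1$. The probability of no change before time $s$ is thus $\exp(-|\beta|e^{2s}/2)$. Since $K_s\le e^s$, the number $n_s$ of changes before time $s$ is finite. Put
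\[
W_s=(\operatorname{sgn}\beta)^{n_s}\exp\Big(-(\alpha-|\beta|)\int_{-\infty}^sK_\tau^2\,\de\tau\Big).
\]
As $\alpha-|\beta|=\min(1,\kappa)$, we have $|W_s|\le1$. By Dynkin's formula, for smooth $\varphi$ the process $W_s\varphi(K_s,\sigma_s)-\int_{-\infty}^sW_\tau\,\mathcal A\varphi(K_\tau,\sigma_\tau)\,\de\tau$ is a martingale, where
\[
\mathcal A\varphi(k,\sigma)=\sigma k\,\partial_k\varphi(k,\sigma)-\alpha k^2\varphi(k,\sigma)+\beta k^2\varphi(k,-\sigma).
\]
It follows that $G^\pm(s,\xi)=\E[W_se^{iK_s\xi}\mathbf 1_{\sigma_s=\pm1}]$ solves \eqref{model}. Moreover, $|\partial^j_\xi G|\le e^{js}$ and $|G-(e^{ie^s\xi},0)|\le Ce^{2s}$. Therefore
\[
Z(s,\xi)=(f_\infty,0)+\int G\big(s+\ln|k|,\ \xi\operatorname{sgn}k\big)\hat f(k)\,\de k
\]
is a real solution satisfying \eqref{Zb}. Let $R=\frac{1-\sqrt\kappa}{1+\sqrt\kappa}$. Since $\int\hat f=f(0)-f_\infty$, the limit \eqref{Zlim} follows by dominated convergence once we show that $\E[W_s\sigma_s]\to-R$.

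Suppose $\kappa=0$. Then $W=1$ and $\mathcal A(k^2/2+\sigma)=0$. So $K_s^2/2+\sigma_s$ is a martingale bounded from below, and it has a finite limit almost surely. Its jumps have size $2$, so $\sigma$ is eventually constant. The final value $+1$ would give $K_s\to\infty$. Hence $\sigma_s\to-1=-R$.

Suppose $\kappa>0$. On the event $\int_\R K^2=\infty$ we have $W_s\to0$. On its complement there are almost surely finitely many changes, the final sign must be $-1$, and $K_s\to0$. Thus $W_s$ has a limit $W_\infty$, and $W_s\sigma_s\to-W_\infty$. Take
\[
\varphi(k,1)=Re^{-\sqrt\kappa\,k^2/2},\qquad\varphi(k,-1)=e^{-\sqrt\kappa\,k^2/2}.
\]
The identities $(\alpha+\sqrt\kappa)R=\beta$ and $\beta R=\alpha-\sqrt\kappa$ give $\mathcal A\varphi=0$. The bounded martingale $W_s\varphi(K_s,\sigma_s)$ tends to $R$ as $s\to-\infty$ and to $W_\infty$ as $s\to+\infty$. So $\E W_\infty=R$.
\end{proof}

\section{Fast reconnection scenario}\label{sec:fast}
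We begin with the lower bound.

\begin{proof}[Proof of Theorem B]
Let $Q=\nabla\Phi_t$, $\mathcal D=1+\sup_{t\le T}\|Q\|_{C^7}$ and $\mathcal B=Q^{-1}\,b\circ\Phi_t$. Since $\det Q=1$, we have $(\Delta g)\circ\Phi_t=\dive(\mathsf G\nabla(g\circ\Phi_t))$ for any function $g$, where $\mathsf G=Q^{-1}Q^{-T}\gtrsim\mathcal D^{-2}\,\mathrm{Id}$. The induction equation becomes
\[
\partial_t\mathcal B=\eta\,Q^{-1}\dive\big(\mathsf G\nabla(Q\mathcal B)\big)=\eta\big(\mathsf G^{ij}\partial_{ij}\mathcal B+\mathsf A^j\partial_j\mathcal B+\mathsf A^0\mathcal B\big),
\]
with coefficients that are polynomials in $Q,\nabla Q,\nabla^2Q$. For absolute constants $N_1,N$, the energy estimate and Young's inequality give
\[
\frac{\de}{\de t}\|\mathcal B\|_{H^5}^2\le-c\eta\mathcal D^{-2}\|\nabla\mathcal B\|_{H^5}^2+C\eta\mathcal D^{N_1}\|\mathcal B\|_{H^6}\|\mathcal B\|_{H^5}\le C\eta\mathcal D^N\|\mathcal B\|_{H^5}^2 .
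\]
If $\eta T\mathcal D^N\le1$, then $\|\mathcal B\|_{C^3}\lesssim\|b\ini\|_{H^5}$. Using the equation again,
\[
\|\mathcal B(t)-b\ini\|_{C^1}\lesssim\eta T\mathcal D^N\|b\ini\|_{H^5}.
\]
For small $c_*$, the field $\mathcal B(t)$ therefore has as many zeros as $b\ini$, all non-degenerate. The same holds for its push-forward $b(t)$. If there are no zeros, $t\mapsto b(t)$ is itself a homotopy.
\end{proof}

The main step toward Theorem A is the following description of the solutions of \eqref{L}.

\begin{prop}[Jump law]\label{prop:jump}
Let $w\ini,h\ini\in C^\infty(\T^2)$. For each $X\in\mathcal X$ there is a function $H_X:\R\to\R$, independent of $\eta$, with $H_X(-\infty)=h\ini(X)$ and
\begin{multline}\label{jump}
H_X(+\infty)=h\ini(X)+\frac1{1+\sqrt\kappa}\Big[h\ini(X+\pi e_1)+h\ini(X+\pi e_2)-2h\ini(X)\\
+\cos X_1\cos X_2\,\big(w\ini(X+\pi e_1)-w\ini(X+\pi e_2)\big)\Big],
\end{multline}
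such that, for $0<\eta<1$, $0\le T\le(1+\frac1{240})t_\eta$ and $O\in\mathcal O$,
\[
|h(T,X)-H_X(T-t_\eta)|+|h(T,O)-h\ini(O)|\le C\eta^{1/40}.
\]
\end{prop}

\begin{proof}
Put $\e=\sqrt\eta=e^{-t_\eta}$ and $L=\max(1,\e e^T)\le\e^{-1/240}$.

\step1{From $L^2$ bounds to pointwise bounds}
We claim that if $\|E\|_{H^{12}(\T^2)}\lesssim e^{12T}$, then
\begin{equation}\label{point}
\|E\|_{L^2(B_\e(x_0))}\lesssim L^{10}\e^{6/5}\quad\Longrightarrow\quad|E(x_0)|\lesssim\eta^{1/40}.
\end{equation}
Indeed, on the unit disc the function $E(x_0+\e\,\cdot)$ has $L^2$ norm $O(L^{10}\e^{1/5})$ and $H^{12}$ norm $O(L^{12}\e^{-1})$. The Gagliardo--Nirenberg inequality gives
\[
|E(x_0)|\lesssim L^{12}\e^{\frac15\cdot\frac{11}{12}-\frac1{12}}=L^{12}\e^{1/10}\le\e^{1/20}.
\]
In each application below, the $H^{12}$ bound follows from \eqref{Hk} and \eqref{Zb}.

\step2{The centers}
Let $E=z-z_0$, so that
\begin{equation}\label{res0}
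\mathcal LE=\eta D\Delta z_0-(1-e^{-2\eta t})J\,V\cdot\nabla z_0 .
\end{equation}
On the invariant set $\{|\psi|\ge\frac9{10}\}$ we have $|\cos x_1\cos x_2|\le1-|\psi|\le\frac1{10}$. By \eqref{V}, on this set $|\nabla\Psi_{\pm t}|\lesssim e^{t/10}$ and $|\nabla^2\Psi_{\pm t}|\lesssim e^{t/5}$, and so $|\mathcal LE|\lesssim\eta e^{t/5}$.

Let $\chi\ge0$ be a smooth function of $\psi$, supported in this set and equal to $1$ near $\mathcal O$. Apply \eqref{weight} with $\phi=\chi^2$. Since
\[
\int|\nabla\phi|^2|E|^2\lesssim\|E\|_{L^2}\|\phi E\|_{L^2}\lesssim\|\phi E\|_{L^2},
\]
we obtain $\|\phi E(T)\|_{L^2}\lesssim\eta e^{T/5}\le\e^{6/5}$. As $z_0(T,O)=z(0,O)$, the estimate at $O$ follows from \eqref{point}.

\step3{The saddles, small times}
A symmetry which reverses $V$, combined with the exchange of $z^+$ and $z^-$, preserves both \eqref{L} and \eqref{jump}. By linearity we may thus assume that $X=0$ and $z(0)=(F,0)$. Define
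\[
f(\xi)=F\big(2\arctan\tfrac\xi2,\,0\big),\qquad f_\infty=F(\pi,0).
\]
The function $f-f_\infty$ belongs to every $H^j(\R)$, so Lemma \ref{lem:model} applies. Set $H_0(s)=\frac12(Z^+-Z^-)(s,0)$. Since $w\ini=h\ini=F/2$, the required limits are given by \eqref{Zb} and \eqref{Zlim}.

By \eqref{res0}, \eqref{Hk} and \eqref{weight} with $\phi=1$,
\begin{equation}\label{early}
\|z(t)-z_0(t)\|_{L^2}\lesssim\eta e^{2t}.
\end{equation}
Let $t_0=\frac25t_\eta$, so that $\eta e^{2t_0}=e^{-3t_0}=\e^{6/5}$. If $T\le t_0$, then \eqref{point} gives $h(T,0)=h\ini(0)+O(\eta^{1/40})$. By \eqref{Zb} we also have $H_0(T-t_\eta)=h\ini(0)+O(\e^{6/5})$. This settles the case $T\le t_0$.

\step4{The saddles, large times}
Let $T>t_0$. We compare $z$ with the periodic function $\tilde Z(t,x)=Z(t-t_\eta,\e^{-1}\sin x_1)$, using a weight that concentrates at the saddle. Put
\[
d^2=4\sin^2\tfrac{x_1}2+4\sin^2\tfrac{x_2}2,\qquad\varrho=e^td,\qquad\phi=(1+L^{-2}\varrho^2)^{-5}.
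\]
We have $|V\cdot\nabla d^2|=2|\sin^2x_1\cos x_2-\sin^2x_2\cos x_1|\le2d^2$, and hence $\partial_t\phi+|V\cdot\nabla\phi|\le0$. Also $|\nabla\phi|\le5L^{-1}e^t\phi$ and $\int_0^T\eta L^{-2}e^{2t}\de t\le1$. So \eqref{weight} yields
\begin{equation}\label{gron}
\|\phi(z-\tilde Z)(T)\|_{L^2}\lesssim\|\phi(z-\tilde Z)(t_0)\|_{L^2}+\int_{t_0}^T\|\phi\mathcal L\tilde Z\|_{L^2}\,\de t.
\end{equation}
Both terms will be estimated by means of
\begin{equation}\label{mass}
\|\phi(1+\varrho)^7\|_{L^2}\lesssim L^{10}\|(1+\varrho)^{-3}\|_{L^2}\lesssim L^{10}e^{-t}.
\end{equation}

First we claim that
\begin{equation}\label{ideal}
|z_0^+(t,x)-f(e^t\sin x_1)|\lesssim e^{-2t}(1+\varrho)^7 .
\end{equation}
Outside $[-\frac\pi2,\frac\pi2]^2$ this is clear, since $e^{-2t}\varrho^2\ge2$ there. Inside, put $y=e^t\tan\frac{x_1}2$, $v=\tan\frac{x_2}2$ and $(p,\hat q)=\Xi_t(y,v)$. Then $|y|\le\varrho$, $|v|\le e^{-t}\varrho$ and $|2y-e^t\sin x_1|\lesssim e^{-2t}\varrho^3$. Moreover, $z_0^+=f(2p)+O(e^{-t}|\hat q|)$ and $f$ is Lipschitz. Thus \eqref{ideal} follows from \eqref{flowb}. Since $z_0^-=0$, the bounds \eqref{early}, \eqref{ideal}, \eqref{mass} and \eqref{Zb} give
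\[
\|\phi(z-\tilde Z)(t_0)\|_{L^2}\lesssim\eta e^{2t_0}+L^{10}e^{-3t_0}\lesssim L^{10}\e^{6/5}.
\]

Next, regard $\tilde Z$ as a function of $t$ and $\zeta=\sin x_1$. By \eqref{model},
\[
\mathcal L\tilde Z=(1-e^{-2\eta t}\cos x_1\cos x_2)\,J\zeta\partial_\zeta\tilde Z+\eta D(\zeta^2\partial_\zeta^2+\zeta\partial_\zeta)\tilde Z .
\]
The first bracket is at most $2\eta t+d^2/2$, and $|\zeta^j\partial_\zeta^j\tilde Z|\lesssim\varrho^j$ by \eqref{Zb}. Therefore
\[
|\mathcal L\tilde Z|\lesssim\big(e^{-2t}+\eta(1+t)\big)(1+\varrho)^3 .
\]
By \eqref{mass}, the integral in \eqref{gron} is $O(L^{10}(e^{-3t_0}+\eta))=O(L^{10}\e^{6/5})$. Finally, $\phi(T)\ge2^{-5}$ on $B_\e(0)$. Hence \eqref{point} gives $|z(T,0)-Z(T-t_\eta,0)|\lesssim\eta^{1/40}$.
\end{proof}

\begin{proof}[Proof of Theorem A]
The solution is the global one given by \eqref{L}. For $w\ini=M\cos x_1$ and $h\ini=1$, formula \eqref{jump} reads
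\[
H_X(+\infty)=1-\frac{2M\cos X_2}{1+\sqrt\kappa}.
\]
This is negative at $(0,0)$ and $(\pi,0)$, and positive at the other two saddles. These signs, and the positivity of $h\ini$, persist under small perturbations in the uniform norm. This determines $c_0$.

Choose $S$ so that each $H_X$ has a fixed sign and is bounded away from zero on each of $(-\infty,-S]$ and $[S,\infty)$. For small $\eta$, Proposition \ref{prop:jump} shows that Lemma \ref{lem:deg} applies with $n=0$ at the times in (i), and with $n=2$ at the times in (ii). On each horizontal plane the degree of $b/|b|$ passes from $0$ to $\pm2$, which proves (iii).

For fixed $\eta$, the modulus $|b|$ is bounded below on the two compact time intervals in (i) and (ii). By Lemma \ref{lem:stab}, small $H^r$ perturbations of the datum preserve the homotopy classes and the degrees on these intervals. Hence they preserve (i)--(iii).
\end{proof}

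\begin{rem}
In Theorem A the flow is $\Phi_t(x)=x+e_3\int_0^tw\,\de\tau$, so $\|\nabla\Phi_t\|_{C^7}\lesssim e^{10t}$ by \eqref{Hk}. It therefore has exponential deformation, as stated after Theorem B. Conclusion (i) concerns the homotopy class. Finer invariants, such as rotation numbers on invariant tori, may vary earlier.
\end{rem}

\section{Annihilation of hyperbolic zeros}\label{sec:ann}
In Theorem C both zeros lie on the stable manifold of a saddle line of the velocity. Near that manifold, a resistive correction of size $\eta e^{2t}$ varies over an initial distance $e^{-t}$. It changes the field by an amount of order one, in Lagrangian terms, when $\eta e^{3t}\simeq1$.

\begin{proof}[Proof of Theorem C]
We first treat the induction equation with the steady Euler flow $u_*=(-V,0)$, and then restore the Lorentz force.

\step1{The initial field}
Let $B\ini=(-\partial_2A\ini,\partial_1A\ini,\rho\ini)$, where $A\ini\in C^\infty(\T^3)$ and $\rho\ini\in C^\infty(\T^2)$ are chosen as follows. Near the disc $\{(p-1)^2+q^2\le q/16\}$ we require
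\[
\rho\ini=(p-1)^2+q^2-\frac q{16},\qquad A\ini=(p-1)^2+q^2+\frac q{32}\cos x_3 .
\]
Outside the disc we require $\rho\ini>0$. The zeros of $B\ini$ are those of $(\partial_pA\ini,\partial_qA\ini,\rho\ini)$, namely $(p,q,x_3)=(1,0,\pm\frac\pi2)$. Both are non-degenerate. By \eqref{pq},
\begin{equation}\label{Y}
V\cdot\nabla A\ini=(p-1)\Big[2p\,\frac{1-q^2}{1+q^2}+\frac{q(1+p)}{1+p^2}\Big(2q+\frac{\cos x_3}{32}\Big)\Big],
\end{equation}
and the bracket exceeds $1$ near the disc.

The solution of the induction equation with velocity $u_*$ is $B=(-\partial_2A,\partial_1A,\rho)$, where both $\theta=A$ and $\theta=\rho$ solve
\[
\mathcal T\theta=\eta\Delta\theta,\qquad\mathcal T=\partial_t-V\cdot\nabla .
\]
We shall prove that, for small $\eta$,
\begin{equation}\label{goal}
\min_{\T^3}|B(t)|\ge\eta\qquad\text{whenever}\quad\mu:=\eta e^{3t}\in[1,e^{3S}].
\end{equation}

\step2{Expansion in the resistivity}
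Write $\theta=\theta_0+\eta\theta_1+\theta_2$, where $\theta_0=\theta\ini\circ\Psi_t$ (the flow fixes $x_3$) and
\[
\mathcal T\theta_1=\Delta\theta_0,\qquad(\mathcal T-\eta\Delta)\theta_2=\eta^2\Delta\theta_1,\qquad\theta_1(0)=\theta_2(0)=0 .
\]
If $(\mathcal T-\eta'\Delta)\vartheta=g$ with $\eta'\ge0$, the maximum principle for $|\nabla^k\vartheta|^2$ and \eqref{V} give
\[
\tfrac{\de}{\de t}\|\nabla^k\vartheta\|_\infty\le k\|\nabla^k\vartheta\|_\infty+C_k\|\vartheta\|_{C^{k-1}}+\|\nabla^kg\|_\infty,
\]
where the middle term is absent for $k=0$. Hence
\[
\|\theta_0\|_{C^k}\lesssim e^{kt},\qquad\|\theta_1\|_{C^k}\lesssim e^{(k+2)t},\qquad\|\theta_2\|_{C^k}\lesssim\eta^2e^{(k+4)t}.
\]
The operator $V\cdot\nabla$ commutes with $\mathcal T$, and its commutator with $\Delta$ has order two. So each $V\cdot\nabla\theta_j$ obeys the same bounds as $\theta_j$ while $\eta e^{2t}\le1$. At the times in \eqref{goal} we obtain
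\begin{equation}\label{rem}
\eta|\theta_1|+\eta|V\cdot\nabla\theta_1|\lesssim e^{-t},\qquad|\theta_2|+|V\cdot\nabla\theta_2|+e^{-t}|\nabla\theta_2|\lesssim e^{-2t}.
\end{equation}

\step3{Location of the possible zeros}
Suppose that \eqref{goal} fails along a sequence $\eta\to0$, so that $|B(t,x)|<\eta\le e^{3S}e^{-3t}$ at certain points $(t,x)$. We pass to subsequences freely. Let $a=\Psi_t(x)$. Since $\rho$ and $V\cdot\nabla A$ are $O(\eta)$ at $(t,x)$, the bounds \eqref{rem} show that $\rho\ini$ and $V\cdot\nabla A\ini$ are $O(e^{-t})$ at $a$. Thus $a$ approaches the boundary of the disc, and by \eqref{Y} its coordinates satisfy
\[
p=1+O(e^{-t}),\qquad q\big(q-\tfrac1{16}\big)=O(e^{-t}).
\]

Suppose that $q\to\frac1{16}$. The trajectory then lies in a fixed compact annulus of periodic orbits of $V$. In action-angle variables one sees that $\nabla\Psi_{\pm t}$ grows at most linearly there, and the higher derivatives polynomially. Since $\partial_qA\ini(a)\ge\frac1{16}$, the horizontal gradient of $A_0$ at $x$ has size at least $c/(1+t)$. On the other hand, $\nabla A_1$ is polynomially bounded in $t$, and $\nabla A_2=O(e^{-t})$. This contradicts $|B(t,x)|<\eta$. Therefore $\hat q=e^tq$ is bounded.

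\step4{The resistive correction}
We express $\theta_0(s)$ in the variables $(y,v)$ of Lemma \ref{lem:flow}, in which
\[
\partial_1=\tfrac12e^s(1+e^{-2s}y^2)\partial_y,\qquad\partial_2=\tfrac12(1+v^2)\partial_v .
\]
By that lemma, $\theta_0(s)$ converges in $C^\infty_{\rm loc}$ to $\theta\ini$ evaluated at $p=y/(1+v^2)$, $q=0$. For both choices of $\theta$ we have $\partial_p^2\theta\ini=2$ near $(p,q)=(1,0)$. Changing variables by $\Xi_s$, we find
\[
e^{-2s}\Delta\theta_0(s)\longrightarrow\frac1{2(1+v^2)^2},\qquad v=\frac{\hat q}{1+p^2}.
\]
The convergence holds in $C^1$ with respect to $(p,\hat q,x_3)$, for $p$ near $1$ and $\hat q$ bounded. Now
\[
\theta_1(t,\Psi_{-t}a)=\int_0^t\Delta\theta_0(s,\Psi_{-s}a)\,\de s,
\]
and the label with coordinates $(p,e^{-t}\hat q)$ has rescaled coordinates $(p,e^{s-t}\hat q)$ at time $s$. Dominated convergence gives, in the same $C^1$ sense,
\begin{equation}\label{corr}
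e^{-2t}\theta_1(t)\longrightarrow\int_{-\infty}^0\frac{e^{2\tau}\,\de\tau}{2(1+e^{2\tau}v^2)^2}=\frac1{4(1+v^2)} .
\end{equation}

We may assume that $\mu$, $x_3$ and $\hat q$ converge along our sequence. Denote the limits by $\mu$, $x_3$ and $2v$. Since $e^t\rho(t,x)\to0$, \eqref{rem} and \eqref{corr} give
\[
0=-\frac v8+\frac\mu{4(1+v^2)} .
\]
Thus $v(1+v^2)=2\mu\ge2$, and so $v\ge1$.

By Lemma \ref{lem:flow}, $x_1=O(e^{-t})$ and $\tan\frac{x_2}2\to v$. Hence $V_1(x)=O(e^{-t})$, while $|V_2(x)|$ is bounded below. It follows from \eqref{rem} that
\[
\partial_2A_2=\frac{V\cdot\nabla A_2-V_1\partial_1A_2}{V_2}=O(e^{-2t}).
\]
At $x$, the derivative $\partial_{\hat q}$ is a bounded combination of $e^{-t}\partial_1$ and $\partial_2$. So $e^t\partial_{\hat q}A_2\to0$, and also $e^t\partial_{\hat q}A\to0$ because $|B(t,x)|<\eta$. Using \eqref{corr} once more, we conclude that
\[
0=\frac{\cos x_3}{32}-\frac{\mu v}{4(1+v^2)^2}=\frac{\cos x_3}{32}-\frac{v^2}{8(1+v^2)}\le\frac1{32}-\frac1{16}.
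\]
This contradiction proves \eqref{goal}.

\step5{The nonlinear problem}
Apply Lemma \ref{lem:stab} with $r=12$ to the steady solution $(u_*,0)$. If $N_0$ is large, the solution $(u,b)$ exists for $t\le|\ln\eta|$, and
\[
\|u-u_*\|_{H^{12}}+\|b\|_{H^{12}}\le C\delta e^{Ct}\le1 .
\]
It is smooth, since higher regularity propagates. The difference $b/\delta-B$ vanishes initially. It solves the induction equation with velocity $u_*$ and a source of size $O(\delta e^{2Ct})$ in $H^{11}$. After increasing $N_0$, we get $\|b/\delta-B\|_\infty\le\eta/2$ for $t\le|\ln\eta|$. By \eqref{goal}, $b(t)$ has no zeros for $\frac13|\ln\eta|\le t\le\frac13|\ln\eta|+S$.

The velocity $u$ is bounded in $C^8$, so $\|\nabla\Phi_t\|_{C^7}\le Ce^{Ct}$. Theorem B, applied to $b/\delta$, gives exactly two hyperbolic zeros for $t\le c|\ln\eta|$. Both conclusions are open in $C([0,|\ln\eta|];C^1)$, so Lemma \ref{lem:stab} gives structural stability.
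\end{proof}

\begin{rem}\label{rem:open}
We have not obtained a reconnection time, counted from $t=0$, that stays bounded as $\eta\to0$. For a fixed smooth datum and the invariants used here, this would force the ideal MHD solution to lose regularity in finite time. Otherwise the resistive solutions would be uniformly smooth on bounded time intervals, and Theorem B would apply. The Euler singularities of \cite{ABC} have $b=0$ and do not settle the question.

Three further limitations remain. The radius of stability under general three-dimensional perturbations depends on $\eta$, as it does in \cite{CL}. In Theorem C the amplitude of the field depends on $\eta$, although its shape does not, and the interval without zeros has an arbitrary but fixed length. Finally, both mechanisms act near separatrices. We do not show that a flux of order one is reconnected in logarithmic time, whereas in \cite{CL} the sign of $b_3$ changes on a set of fixed size.
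\end{rem}

\end{document}
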